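\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FDM}{\textsc{FDM}\xspace}
\newcommand{\MinP}{\textsc{Min-Pairwise Dist}\xspace}
\newcommand{\SumP}{\textsc{Sum-Pairwise Dist}\xspace}
\newcommand{\SumNN}{\textsc{Sum-NN Dist}\xspace}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Cover}{\textsc{Cover}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Core-sets for Fair Diversity Maximization}
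\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair diversity maximization, the points of a metric space belong to $m$ groups, and one must select $k_i$ points of group $i$ so that the $k=\sum_i k_i$ selected points are as diverse as possible. We determine the best size and the best approximation factor of composable core-sets for two diversity measures.
For the sum of nearest-neighbor distances, we construct a $(6+\eps)$-approximate core-set with $O_\eps(k)$ points per group. Mahabadi and Trajanovski had obtained factor $O(m\log k)$ with $O(k^2)$ points and asked for a constant factor. Linear size was open even for a single group. Both of our bounds are tight for deterministic algorithms: any finite factor needs $k/3$ points per group, and factor $6-\eps$ needs $k^{\Omega(\eps\log k)}$ points.
For the sum of pairwise distances, we show that local search gives factor $5+\eps$ with only $\max\{k_i,2\}$ points from group $i$. This size cannot be reduced, and no core-set whose size is independent of the dataset beats the factor $5$.
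\end{abstract}

\section{Introduction}

A summary of a large dataset should usually be diverse, and it often has to represent several categories in prescribed numbers. \emph{Fair Diversity Maximization} (\FDM) models both requirements. The input is a point set $P=P_1\cup\cdots\cup P_m$, split into groups or \emph{colors}, together with quotas $k_1,\ldots,k_m$. The task is to find the most diverse subset with exactly $k_i$ points of color $i$.

\paragraph{Diversity Measures.}
We study two measures from the taxonomy of Chandra and Halld\'orsson~\cite{CH01}. \SumP, or remote-clique, adds up all distances within the selected set. \SumNN, or remote-pseudoforest, adds up the distances from each selected point to the closest other selected point. A third common measure, \MinP, is the smallest distance within the set.

\paragraph{Core-sets for Diversity Maximization.}
When the data is spread over many machines or arrives in batches, each part can be replaced by a small subset, provided that the union of the subsets still contains a good solution. Such subsets are called \emph{composable core-sets}~\cite{IMMM14}. Their quality is measured by their size and their approximation factor. We show that, for both measures, one construction is optimal in both respects.

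\subsection{Prior Work}
Table~\ref{tab} compares the earlier bounds with ours.

\paragraph{Core-sets without quotas.}
Indyk \emph{et al.}~\cite{IMMM14} obtained a constant factor for \SumP by local search, and a factor $O(\log k)$ for \SumNN. Aghamolaei \emph{et al.}~\cite{AFZ15} improved the first factor to $6+\eps$. For \SumNN, Mahabadi and Narayanan~\cite{MN23} achieved factor $O(1/\eps)$ with size $O(k^{1+\eps})$. They asked whether a constant factor is possible with size $O(k)$.

\paragraph{Core-sets for Fair Diversity Maximization.}
The closest work is that of Mahabadi and Trajanovski~\cite{MT23}. For \SumP they keep $O(k_i^2)$ points of color $i$ and prove a factor of $320$, or $80$ when all quotas are at least two. For \SumNN they keep $O(k^2)$ points per color and prove a factor of $O(m\log k)$, leaving a constant factor as an open question. The core-sets of Ceccarello \emph{et al.}~\cite{CPP18} for \SumP are more accurate, but their size depends on the geometry of the data. For \MinP a factor of $5$ is known~\cite{MMM21,AMMM22}, and there is recent progress on offline algorithms~\cite{ABMZ26,MNS26}. Ansari \emph{et al.}~\cite{ABMZ26} also cite a 2026 work of Ahmadvand \emph{et al.} on composable core-sets for fair diversity. We could not consult that work, and the table does not cover it.

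\begin{table}[htbp]
\caption{Core-sets in general metrics. Sizes are per color.}\label{tab}
\centering
\begin{tabular}{l|cc|cc}
\toprule
& \multicolumn{2}{c|}{\SumP} & \multicolumn{2}{c}{\SumNN}\\
& factor & size & factor & size\\
\midrule
One color~\cite{AFZ15,MN23} & $6+\eps$ & $k$ & $O(1/\eps)$ & $O(k^{1+\eps})$\\
\FDM~\cite{MT23} & $320$ & $O(k_i^2)$ & $O(m\log k)$ & $O(k^2)$\\
\FDM, Sections~\ref{sec:sum} and~\ref{sec:nn} & $5+\eps$ & $\max\{k_i,2\}$ & $6+\eps$ & $O_\eps(k)$\\
Lower bounds, Section~\ref{sec:lb} & $5$ & $\max\{k_i,2\}$ & $6$ (for size $k^{o(\log k)}$) & $k/3$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Results}
All of our constructions are deterministic and work for an arbitrary partition of the data.
\begin{itemize}
\item For \SumNN we give a $(6+\eps)$-approximate core-set with $O_\eps(k)$ points per color, computable in time $O_\eps(nk)$ from $n$ points (Theorem~\ref{thm:nn}). This answers the question of~\cite{MT23}. The case $m=1$ answers the question of~\cite{MN23}.
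\item For \SumP we give a $(5+\eps)$-approximate core-set with $\max\{k_i,2\}$ points of color $i$ (Theorem~\ref{thm:sum}). This also improves the factor of~\cite{AFZ15} for one color.
\item We prove matching lower bounds for deterministic algorithms. The sizes are optimal for every choice of quotas, up to a constant factor in the case of \SumNN (Theorem~\ref{thm:size}). In the worst case over quotas, no size bound allows a factor below $5$ (Theorem~\ref{thm:five}). For \SumNN, a factor of $6-\eps$ requires size $k^{\Omega(\eps\log k)}$ (Theorem~\ref{thm:six}).
\item The last bound has the right order: size $k^{O_\eps(\log k)}$ suffices for factor $5+\eps$ under \SumNN (Theorem~\ref{thm:quasi} in the appendix).
\end{itemize}
These results concern the quality of the best solution inside the core-sets. Finding that solution is a separate problem, which we do not address.

\subsection{Preliminaries}
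The points are distinct elements of a metric space with distance function $\dist$. We write $\dist(p,S)=\min_{q\in S}\dist(p,q)$ and $S-p=S\setminus\{p\}$. We assume that $1\le k_i\le |P_i|$ and $k\ge2$.

\subsubsection{Optimization problem}
\begin{definition}[\FDM]
A \emph{solution} is a set with exactly $k_i$ points of color $i$ for each $i$. The diversity $\div(S)$ is $\sum_{p,q\in S}\dist(p,q)$ under \SumP and $\sum_{p\in S}\dist(p,S-p)$ under \SumNN. The largest diversity of a solution contained in $P$ is denoted by $\div_{k_1,\ldots,k_m}(P)$.
\end{definition}

\subsubsection{Summarization task}
\begin{definition}[Composable core-set]
Let $\mathcal A$ be an algorithm that knows the quotas and maps a colored set $X$ to a subset $\mathcal A(X)$. It produces \emph{$\alpha$-approximate composable core-sets} if, for every instance $P$ and every partition of $P$ into parts $X_1,\ldots,X_N$, the set $\bigcup_a\mathcal A(X_a)$ contains a solution of diversity at least $\div_{k_1,\ldots,k_m}(P)/\alpha$. Following~\cite{MT23}, we call the core-sets \emph{color-abiding} if this is required only for the partition into colors.
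\end{definition}

Our algorithms treat each color of their input separately. In their analysis we may therefore assume that every part has a single color. Many parts may have the same color. We fix an optimal solution $\opt$ of the whole instance and write $V=\div(\opt)$.

\subsubsection{The GMM algorithm}
The greedy algorithm GMM$(Q,t)$ of Gonzalez~\cite{G85} starts from any point of $Q$ and repeatedly adds the point farthest from those already chosen. It stops when it has a set $Y$ of $\min\{t,|Q|\}$ \emph{centers}. Its \emph{radius} is $r=\max_{q\in Q}\dist(q,Y)$. If $r>0$, then there are exactly $t$ centers and their pairwise distances are at least $r$. We often combine this with the following standard fact.

\begin{observation}\label{obs}
Let $Y$ consist of $k$ points with pairwise distances at least $\delta$, and let $|Z|<k$. Then some $y\in Y$ has $\dist(y,Z)\ge\delta/2$.
\end{observation}
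\begin{proof}
Each point of $Z$ is at distance less than $\delta/2$ from at most one point of $Y$.
\end{proof}

\subsection{Overview of the Algorithms}
\noindent\textbf{Core-set for \SumP.}
The algorithm is local search, as in~\cite{IMMM14,AFZ15}, and only the analysis is new. In each part we replace the optimal points that were discarded by random unused core-set points. Local optimality bounds the cost of this replacement by twice the total distance from the new points to \emph{any} point of the space. A pair has two endpoints, which gives the factor $1+2+2$.

\paragraph{Core-set for \SumNN.}
Let $d_o$ be the contribution of $o\in\opt$. If the core-set has a point within distance $d_o/3$ of $o$, we move $o$ there and reserve a ball of radius $d_o/6$ around it. These balls are disjoint. The difficulty is to place all other points outside them, using only $O(k)$ candidates per part. Disjoint balls also underlie the algorithms of~\cite{BGMS16,MT23}, and the separation between valuable points and points that merely fill the solution appears in~\cite{MN23}.

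We give up a random $\eps$-fraction of the balls. A subroutine finds a constant number of points that offer, for every discarded point, many alternatives lying in different balls. One of these alternatives is then likely to be available. We run the subroutine repeatedly and delete its output each time, which is the peeling technique of~\cite{AHY08,MT23}. This recovers the contribution of most remaining points.

The points left over contribute little, but they must still be placed to meet the quotas. For this we may have to give up a few more balls. The main step is to show that these balls are small, since otherwise there would be room for a solution better than $\opt$.

\section{Core-set for \FDM under \SumP}\label{sec:sum}
For sets $U,W$ write $D(U,W)=\sum_{u\in U}\sum_{w\in W}\dist(u,w)$, identifying a point with a singleton. The triangle inequality gives, for every set $S$ and every point $z$,
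\begin{equation}\label{eq:star}
D(S,S)\le 2(|S|-1)\,D(S,z).
\end{equation}

\begin{algorithm}[htbp]
\caption{Core-set Construction for \SumP}\label{alg:sum}
\textbf{Input} a part $X$ of color $i$, the quota $k_i$, and $\gamma\ge1$\\
\textbf{Output} a subset $S\subseteq X$
\begin{algorithmic}[1]
\STATE $K\leftarrow\max\{k_i,2\}$; if $|X|\le K$, \textbf{return} $X$
\STATE $S\leftarrow$ the centers of GMM$(X,K)$
\WHILE{there are $x\in X\setminus S$ and $s\in S$ with $D(x,S-s)>\gamma D(s,S)$}
\STATE replace $s$ by $x$ in $S$
\ENDWHILE
\STATE \textbf{return} $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sum}
Algorithm~\ref{alg:sum} produces a composable core-set with at most $\max\{k_i,2\}$ points of color $i$ and approximation factor $1+4\gamma$. For $\gamma=1+\eps/4$ with $0<\eps\le 1$, the factor is $5+\eps$ and there are $O(\eps^{-1}K\log K)$ swaps. For $\gamma=1$, the factor is $5$.
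\end{theorem}
\begin{proof}
Every swap increases $D(S,S)$, and by \eqref{eq:star} it does so by a factor of at least $1+(\gamma-1)/(K-1)$. Let $\Delta$ be the distance between the first two centers. Initially $D(S,S)\ge2(K-1)\Delta$. Since $X$ has diameter at most $2\Delta$, we always have $D(S,S)\le2K(K-1)\Delta$. This bounds the number of swaps.

For a part $X$ with core-set $S$, let
\[
O_X=\opt\cap X,\qquad A=O_X\cap S,\qquad B=S\setminus A,\qquad C=O_X\setminus S.
\]
Put $b=|B|$ and $c=|C|$, and note that $c\le b$. Let $Z_X$ consist of $A$ and a uniformly random $c$-element subset of $B$, chosen independently for each part. The union of the sets $Z_X$ is a solution. It suffices to show, for all parts $X$ and $X'$, equal or not, that
\begin{equation}\label{eq:pair}
D(O_X,O_{X'})\le(1+4\gamma)\,\E\,D(Z_X,Z_{X'}).
\end{equation}

\begin{claim}\label{clm:tau}
For each part $X$ there is a number $\tau_X\ge0$ such that every point $z$ satisfies
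\[
D(O_X,z)\le \E\,D(Z_X,z)+\tau_X\qquad\text{and}\qquad \tau_X\le2\gamma\,\E\,D(Z_X,z).
\]
\end{claim}
\begin{proof}
If $c=0$, take $\tau_X=0$. Otherwise $|S|=K$. With $\theta=c/b$ we have $\E\,D(Z_X,z)=(1-\theta)D(A,z)+\theta D(S,z)$. For $s\in S$ and $x\in C\cup\{s\}$, the stopping condition gives
\[
(K-1)\dist(x,z)\le D(x,S-s)+D(S-s,z)\le\gamma D(s,S)+D(S-s,z).
\]
Add these inequalities, with weight $\theta$ for each pair $x=s\in A$ and weight $1/b$ for each pair $(x,s)\in C\times B$. Every $s\in S$ receives total weight $\theta$. Dividing by $K-1$, we obtain
\[
\theta D(A,z)+D(C,z)\le\tau_X+\theta D(S,z),\qquad\text{where }\tau_X=\frac{\gamma\theta D(S,S)}{K-1}.
\]
Adding $(1-\theta)D(A,z)$ proves the first inequality. The second follows from \eqref{eq:star}.
\end{proof}

\paragraph{Case 1: $X\ne X'$.}
Apply the first inequality of the claim to $X$ and then to $X'$. By independence,
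\[
D(O_X,O_{X'})\le\E\,D(Z_X,Z_{X'})+|O_{X'}|\,\tau_X+|O_X|\,\tau_{X'}.
\]
By the second inequality, each of the last two terms is at most $2\gamma\,\E\,D(Z_X,Z_{X'})$.

\paragraph{Case 2: $X=X'$.}
We may assume $c\ge1$. Let $\theta_2=\frac{c(c-1)}{b(b-1)}$ if $c\ge2$, and $\theta_2=0$ otherwise. Then
\[
\E\,D(Z_X,Z_X)=D(A,A)+2\theta D(A,B)+\theta_2D(B,B).
\]
The claim gives $D(O_X,z)\le(1+2\gamma)\,\E\,D(Z_X,z)$. Summing over $z\in A$ yields
\[
D(A,C)\le2\gamma D(A,A)+(1+2\gamma)\theta D(A,B).
\]
For $x,x'\in C$ and $s\in B$ we have $(K-1)\dist(x,x')\le D(x,S-s)+D(x',S-s)\le2\gamma D(s,S)$. Averaging over $s$ and summing over $x\neq x'$ yields
\[
D(C,C)\le\frac{2\gamma c(c-1)}{b(K-1)}\bigl(D(A,B)+D(B,B)\bigr)\le2\gamma\theta D(A,B)+2\gamma\theta_2D(B,B).
\]
Hence $D(O_X,O_X)\le(1+4\gamma)D(A,A)+(2+6\gamma)\theta D(A,B)+2\gamma\theta_2D(B,B)$, which implies \eqref{eq:pair}.
\end{proof}

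\section{Core-set for \FDM under \SumNN}\label{sec:nn}

\subsection{Algorithm Description}
We first define the subroutine $\Split(Q,L)$, a variant of the vantage-point tree~\cite{Y93}. If $L=0$, it returns $\emptyset$. If $L\ge1$ and $|Q|\le2$, it returns $Q$. Otherwise it takes any $a\in Q$ and a point $b\in Q$ farthest from $a$, and sets $\Delta=\dist(a,b)$. It divides $Q\setminus\{a,b\}$ into the four classes
\[
Q_s=\{q:(2/3)^s\Delta<\dist(q,a)\le(2/3)^{s-1}\Delta\}\quad(s=1,2,3),\qquad Q_4=\{q:\dist(q,a)\le(2/3)^3\Delta\},
\]
and returns $\{a,b\}\cup\bigcup_{s=1}^4\Split(Q_s,L-1)$.

\begin{lemma}\label{lem:split}
The set $T=\Split(Q,L)$ has fewer than $4^L$ points. For every $p\in Q\setminus T$, there are $L$ points of $T$ any two of which, $y$ and $y'$, satisfy
\begin{equation}\label{eq:split}
\min\{\dist(p,y),\dist(p,y')\}\le\tfrac32\dist(y,y').
\end{equation}
\end{lemma}
\begin{proof}
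We use induction on $L$, the case $L=0$ being trivial. The recursion gives $|T|\le\frac23(4^L-1)$. Suppose $p\in Q_s$, and take the $L-1$ points of $Q_s$ given by induction. If $s\le3$, add $a$ to them. This is valid because $\dist(p,a)\le\frac32\dist(a,y')$ for every $y'\in Q_s$. If $s=4$, add $b$. This is valid because every $y'\in Q_4$ has $\dist(p,y')\le\frac{16}{27}\Delta$ and $\dist(b,y')\ge\frac{19}{27}\Delta$.
\end{proof}

Fix $0<\eps\le1/48$ and set
\[
L=2+\Bigl\lceil\frac{16}{\eps}\ln\frac1\eps\Bigr\rceil,\qquad h=\Bigl\lceil\log_{1+\eps}\frac1\eps\Bigr\rceil,\qquad t_i=4L\Bigl\lceil\frac{k}{k_i}\Bigr\rceil.
\]
We will use that $t_i\ge4L$, $k_it_i\le8Lk$, and $\sum_i1/t_i\le1/(4L)$. Algorithm~\ref{alg:nn} has two peeling loops. The first collects well-separated points at a constant number of scales. The second collects points with which the quota can be filled.

\begin{algorithm}[htbp]
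\caption{Core-set Construction for \SumNN}\label{alg:nn}
\textbf{Input} a part $X$ of color $i$, the numbers $k_i$ and $k$, and $\eps$\\
\textbf{Output} a subset $S\subseteq X$
\begin{algorithmic}[1]
\STATE run GMM$(X,k)$; let $S$ be its set of centers and $r$ its radius; if $r=0$, \textbf{return} $S$
\FOR{each \emph{scale} $\delta\in\{r(1+\eps)^{-s}:s=0,\ldots,h\}$}
\STATE $Q\leftarrow X$
\FOR{$2k$ \emph{separating rounds}}
\STATE $T\leftarrow\Split(Q,L)$; \ $S\leftarrow S\cup T$; \ $Q\leftarrow\{q\in Q:\dist(q,T)\ge\delta\}$
\ENDFOR
\ENDFOR
\STATE $Q\leftarrow X$
\FOR{$k_i$ \emph{filling rounds}}
\STATE run GMM$(Q,t_i)$, and divide $Q$ into cells by assigning each point to a nearest center
\STATE $T\leftarrow$ the centers, together with $\Split(C,L)$ for every cell $C$
\STATE $S\leftarrow S\cup T$; \ $Q\leftarrow Q\setminus T$
\ENDFOR
\STATE \textbf{return} $S$
\end{algorithmic}
\end{algorithm}

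\subsection{Algorithm Analysis}
\begin{theorem}\label{thm:nn}
Algorithm~\ref{alg:nn} produces a composable core-set with approximation factor $6+300\eps$. It keeps at most $c_\eps k$ points per color and runs in time $O(c_\eps k|X|)$, where $c_\eps=2^{O(\eps^{-1}\log(1/\eps))}$.
\end{theorem}

The output has at most $k+2k(h+1)4^L+8Lk4^L$ points. A separating round takes time $O(4^L|X|)$ and a filling round takes time $O(t_i|X|)$. It remains to prove the approximation factor.

For $o\in\opt$ let $d_o=\dist(o,\opt-o)$, so that $V=\sum_od_o$. Let $S_o$ be the core-set of the part containing $o$, and let $r_o$ be the radius of GMM with $k$ centers on that part.

\begin{lemma}\label{lem:r}
$\sum_{o\in\opt}r_o\le2V$.
\end{lemma}
\begin{proof}
Process the points of $\opt$ in nondecreasing order of $r_o$. Keep those with $r_o=0$. By Observation~\ref{obs}, each other point $o$ can be replaced by a center of its part at distance at least $r_o/2$ from all points placed before. The points placed later stay at least as far from it. We obtain a solution of diversity at least $\sum_or_o/2$, and this is at most $V$.
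\end{proof}

\subsubsection{Balls and fans}
Call $o\in\opt$ \emph{anchored} if $\dist(o,S_o)\le d_o/3$, and \emph{loose} otherwise. For an anchored point $o$, let $g(o)$ be a nearest point of $S_o$ and define its \emph{ball}
\[
B_o=\{x:\dist(x,g(o))<d_o/6\}.
\]
The \emph{weight} of this ball is $d_o$. For $x\in B_o$ and $p\in\opt-o$ we have
\begin{equation}\label{eq:ball}
\dist(x,o)<d_o/2<\dist(x,p).
\end{equation}
Thus $o$ is the unique point of $\opt$ nearest to $x$, and the balls are disjoint. A \emph{fan} is a set of $L$ points no two of which lie in the same ball.

\begin{lemma}\label{lem:fan}
If $p$ is loose and $p\in Q\setminus\Split(Q,L)$, then $\Split(Q,L)$ contains a fan.
\end{lemma}
\begin{proof}
Take the points given by Lemma~\ref{lem:split}. If two of them, $y$ and $y'$, lay in $B_o$, then $\frac32\dist(y,y')<d_o/2$. By \eqref{eq:ball}, both would be farther than $d_o/2$ from $p$. This contradicts \eqref{eq:split}.
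\end{proof}

Call a loose point $o$ \emph{negligible} if $d_o<3\eps r_o$. By Lemma~\ref{lem:r}, the negligible points contribute at most $6\eps V$ in total. The separating rounds provide fans for all other loose points.

\begin{lemma}\label{lem:sep}
If $o$ is loose and not negligible, then there are a number $\delta_o\ge d_o/(3+3\eps)$ and $2k$ fans in $S_o$ such that points of different fans are at distance at least $\delta_o$.
\end{lemma}
\begin{proof}
We have $\eps r_o\le d_o/3<\dist(o,S_o)\le r_o$. So one of the scales, $\delta_o$, lies between $d_o/(3+3\eps)$ and $d_o/3$. Since $\dist(o,S_o)>\delta_o$, the point $o$ stays in $Q$ during all $2k$ separating rounds at this scale. Lemma~\ref{lem:fan} gives a fan in each round. The deletion rule keeps points of different rounds at distance at least $\delta_o$.
\end{proof}

\subsubsection{Fans that meet only small balls}
Let $I$ be the set of colors that have a loose point.

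\begin{lemma}\label{lem:fill}
There are numbers $w_i\ge 0$ for $i\in I$, with $\sum_{i\in I}w_i\le17V$, such that the following holds. For each $i\in I$, the core-sets contain $k_i$ disjoint fans of color $i$ that meet only balls of weight at most $w_i$.
\end{lemma}
\begin{proof}
For each $i\in I$, fix a loose point $p_i$ of color $i$ and consider the filling rounds on its part. The point $p_i$ is never selected. Hence every round has a radius $\rho>0$ and has $t_i$ centers with pairwise distances at least $\rho$. Call the round \emph{crowded} if more than half of its centers are at distance less than $\rho/2$ from $\opt$, and \emph{sparse} otherwise. We find a fan in each round.

\paragraph{Crowded rounds.}
Consider the centers at distance less than $\rho/2$ from $\opt$. No two of them lie in the same ball $B_o$. Indeed, $o$ would be the point of $\opt$ nearest to both, and their distance would be less than $\rho$. At most $t_i/4$ balls have weight above $4V/t_i$. So at least $t_i/4\ge L$ of these centers avoid all such balls. This gives a fan that meets only balls of weight at most $4V/t_i$.

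\paragraph{Sparse rounds.}
Apply Lemma~\ref{lem:fan} to the cell of $p_i$. It gives a fan within distance $2\rho$ of $p_i$. If a point $y$ of this fan lies in $B_o$, then $d_o/2<\dist(y,p_i)\le2\rho$ by \eqref{eq:ball}. So the fan meets only balls of weight at most $4\rho$.

\medskip
Let $\rho_i$ be the largest radius of a sparse round for color $i$, or $0$ if there is none. Fans from different rounds are disjoint, so $w_i=4\rho_i+4V/t_i$ has the required property. Since $\sum_i4V/t_i\le V$, it remains to show that $\sum_i\rho_i\le4V$.

Order the colors with $\rho_i>0$ by nonincreasing $\rho_i$. For each of them, take a sparse round of radius $\rho_i$. Choose $y_i$ uniformly among its centers that are at distance at least $\rho_i/2$ from $\opt$, independently for each color. There are at least $t_i/2$ such centers. Say that $i$ \emph{survives} if $\dist(y_i,y_j)\ge\rho_j/2$ for every earlier color $j$. Given $y_i$, at most one choice of $y_j$ violates this inequality. Hence $i$ fails to survive with probability at most $\sum_j2/t_j\le1/2$.

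In $\opt$, replace $p_i$ by $y_i$ for every surviving color $i$. The result is a solution in which each new point $y_i$ is at distance at least $\rho_i/2$ from all other points. Its expected diversity is at least $\sum_i\rho_i/4$. As $\opt$ is optimal, $\sum_i\rho_i\le4V$.
\end{proof}

\subsubsection{Releasing balls}
We now \emph{release} some of the balls, in two phases. A point is \emph{free} if it lies in no unreleased ball. In the first phase, each ball is released independently with probability $\eps$.

After this phase, a given fan has no free point with probability at most $(1-\eps)^L\le\eps^{16}$. Call a loose, non-negligible point \emph{lucky} if at least $k$ of its $2k$ fans from Lemma~\ref{lem:sep} contain a free point. By Markov's inequality, it is unlucky with probability at most $2\eps^{16}\le\eps$.

The second phase ensures that every quota can be met.

\begin{lemma}\label{lem:release}
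For each $i\in I$, one can release further balls of expected total weight at most $\eps w_i$ so that the core-sets contain $k_i$ free points of color $i$.
\end{lemma}
\begin{proof}
The fans of Lemma~\ref{lem:fill} contain $k_iL$ points, of which at most $k_i$ lie in any one ball. Group these points according to the ball containing them. A point in no ball forms its own group, and we give it an imaginary ball of weight zero that is also released with probability $\eps$.

Let $\mu_1\ge\mu_2\ge\cdots$ be the group sizes, and let $u$ be the least index with $\mu_1+\cdots+\mu_u\ge k_i$. This sum is less than $2k_i$, so $\mu_s\le2k_i/u$ for all $s>u$. Let $F$ be the total size of the groups $s>u$ whose balls were released in the first phase. Its mean satisfies
\[
M\ge\eps(L-2)k_i\ge16k_i\ln(1/\eps)\ge2k_i.
\]
The variable $F$ is a sum of independent terms in $[0,2k_i/u]$. The Chernoff bound gives
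\[
\Pr[F<k_i]\le\Pr[F\le M/2]\le\exp\Bigl(-\frac{Mu}{16k_i}\Bigr)\le\eps^u.
\]
If $F\ge k_i$, nothing needs to be done. Otherwise release the balls of the first $u$ groups. The expected weight released in this way is at most $u\eps^uw_i\le\eps w_i$.
\end{proof}

\subsubsection{Constructing the solution}
\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Carry out both phases. Then replace each point of $\opt$ by a core-set point of the same color, in the following order.
\begin{enumerate}
\item Replace each anchored point $o$ by $g(o)$. These points are distinct because the balls are disjoint.
\item Replace each negligible or unlucky point by an unused free point of its color $i$. One exists by Lemma~\ref{lem:release}, since fewer than $k_i$ points of that color have been placed.
\item Process the lucky points in nondecreasing order of $\delta_o$. A lucky point $o$ has $k$ free points in $S_o$ with pairwise distances at least $\delta_o$. Using Observation~\ref{obs}, replace $o$ by one that is at distance at least $\delta_o/2$ from all points placed so far.
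\end{enumerate}
The result is a solution. If $B_o$ is unreleased, then it contains no point of this solution except $g(o)$, so $g(o)$ contributes at least $d_o/6$. The replacement of a lucky point $o$ is at distance at least $\delta_o/2$ from both earlier and later points, so it contributes at least $d_o/(6+6\eps)$.

We bound the expected sum of $d_o$ over the remaining points. The negligible points account for at most $6\eps V$. The unlucky points and the balls released in the first phase together account for at most $\eps V$. The balls released in the second phase account for at most $17\eps V$, by Lemmas~\ref{lem:fill} and~\ref{lem:release}. Some outcome therefore gives a solution of diversity at least
\[
\frac{1-24\eps}{6(1+\eps)}\,V\ge\frac{V}{6+300\eps}.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lb}
In this section an algorithm is deterministic and works in general metrics. Its output depends only on the quotas and on the colors and mutual distances of its input points. We may therefore choose the distances between different parts after seeing the outputs. There is no restriction on running time.

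\subsection{Size}
\begin{theorem}\label{thm:size}
Let $\alpha\ge1$.
\begin{enumerate}
\item[(i)] For all quotas and every color $i$, an $\alpha$-approximate color-abiding core-set must, on some input, keep at least $\max\{k_i,2\}$ points of color $i$ under \SumP, and at least $k/3$ under \SumNN.
\item[(ii)] If $m\ge4$ and all quotas are equal, an $\alpha$-approximate composable core-set for \SumNN must, on some part, keep more than $mk/(64\alpha)$ points in total.
\end{enumerate}
\end{theorem}
Part (ii) shows that handling the colors separately loses only a constant factor in size, even when a machine sees several colors.

\begin{proof}
We assign each point to a \emph{site}. Points at different sites have distance $1$. Distinct points at the same site have distance $\eta$, where $\eta>0$ is sufficiently small.

(i) Give color $i$ a set of $k$ points at different sites, and suppose that $s$ of them are kept. Feasibility requires $s\ge k_i$. Give every other color exactly as many points as its quota.

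For \SumP, suppose $s=1$, and put all the other colors at the site of the kept point. For \SumNN, suppose $s<k/3$. Then $k-k_i>2s$, so we can put the points of the other colors at the $s$ sites of the kept points, with at least two at each. In both cases a solution inside the core-sets has diversity at most $k^2\eta$. A solution that uses a discarded point has diversity at least $1$.

(ii) Let $\kappa=k/m$ and $t=\lceil m/(8\alpha)\rceil$, and suppose that at most $tk/8$ points are ever kept. For each $t$-element set $A$ of colors among the first $\lfloor m/2\rfloor$, let $X_A$ have $2k$ points of each color in $A$, all at different sites. Call $i\in A$ \emph{thin in $A$} if at most $k/4$ points of color $i$ are kept from $X_A$. At least half of the colors of $A$ are thin. By averaging, there are a set $A_0$ of $t-1$ colors and a disjoint set $J$ of at least $(\lfloor m/2\rfloor-t+1)/2\ge m/8$ colors such that every $i\in J$ is thin in $A_0\cup\{i\}$.

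Use the parts $X_{A_0\cup\{i\}}$ for $i\in J$, and one more part with exactly $\kappa$ points of each color outside $A_0\cup J$. The last part has at least $k/2$ points. Put them on $\lfloor k/4\rfloor$ sites, at least two on each. For each $i\in J$, put the kept points of color $i$ on distinct sites among these. Give every other point a site of its own.

A solution inside the core-sets has diversity at most $(t-1)\kappa+k\eta$. Using discarded points for the colors in $J$ gives diversity at least $m\kappa/8$. Since $t-1<m/(8\alpha)$, the ratio exceeds $\alpha$.
\end{proof}

\subsection{Approximation factor}
\begin{theorem}\label{thm:five}
Let $m\ge2$ and let all quotas be $1$. Under either measure, no color-abiding core-set whose size is bounded by a function of $k$ has approximation factor below $5$.
\end{theorem}
\begin{proof}
Give each color more points than the size bound, with pairwise distances $2$. In each color, mark one discarded point. Let the distance between two points of different colors be $1$, $3$ or $5$ according to whether none, one or both are marked. This is a metric. The marked points form a solution with all distances $5$. Every solution inside the core-sets has all distances $1$.
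\end{proof}

For \SumNN more is lost, because one badly placed point can lower the contributions of many others.

\begin{theorem}\label{thm:six}
Let $0<\eps\le1$. For infinitely many $k$, with all quotas equal to $1$, every $(6-\eps)$-approximate color-abiding core-set for \SumNN has size $k^{\Omega(\eps\log k)}$.
\end{theorem}
\begin{proof}
Let $H$ be a large integer. Put $q=2^H$, $h=\lfloor\eps H/100\rfloor$ and $\rho_j=2^{-j}$, and let $\F$ be the field with $q$ elements. There are two kinds of colors, each with $q^h$ points.
\begin{itemize}
\item For each $j\in[H]$ and $v\in\F^3$ there are $2^j$ \emph{flat} colors of level $j$ and type $v$. The points of such a color have pairwise distances $2\rho_j$.
\item For each $h$-element set $J\subseteq[H]$ and each $f\in\F^2$ there is a \emph{tree} color $(J,f)$. Its points are the vectors in $\F^J$. Two distinct vectors have distance $3\rho_j$, where $j$ is the least index at which they differ.
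\end{itemize}
There are at most $q^3$ tree colors, and $q^3\le k\le3q^4$. Thus $q^h=k^{\Omega(\eps\log k)}$. Suppose that the algorithm discards a point of every color, and mark one discarded point in each. We show that its factor exceeds $6-\eps$.

\paragraph{The metric.}
A point of a flat color has the level of its color. An unmarked point $x$ of a tree color has level $j$ and \emph{symbol} $x_j$, where $j$ is the least index at which $x$ differs from the marked point. Marked points of tree colors have level $H+1$. We use the shortest-path metric of the graph with the following edges.
\begin{enumerate}
\item[(a)] Two points of the same color are joined by an edge of the prescribed length.
\item[(b)] A \emph{link} of length $\rho_j$ joins each unmarked flat point of level $j$ and type $v$ to each level-$j$ point of a tree color $(J,f)$ whose symbol is $v_0+f_1v_1+f_2v_2$.
\item[(c)] Any two points, of levels $j\le j'$, are joined by an edge of length $6\rho_j$.
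\end{enumerate}
Every edge with exactly one endpoint at level $j$ has length at least $3\rho_j$.

We check that the distances within each color are as prescribed. Take two points of one color, and let $j$ be the smaller of their levels. Their prescribed distance is at most $3\rho_j$. A shorter path stays at level $j$ and has no edge of kind (c). It must leave the color. Links join flat points to tree points, so it has exactly two links and length at least $2\rho_j$. This is not shorter if the color is flat. If it is a tree color, the two links meet the same flat color, so their tree endpoints have the same symbol. An edge of kind (a) between different symbols has length $3\rho_j$ and cannot be used. Hence the two given points have the same symbol, and their prescribed distance is at most $3\rho_{j+1}<2\rho_j$. Again the path is not shorter.

\paragraph{The marked solution.}
Let $o$ be a marked flat point of level $j$. Suppose that a path of length less than $6\rho_j$ joins it to another marked point. The path must leave the color of $o$ through a link, and no link touches $o$. So it has length at least $3\rho_j$ when it first reaches a tree point. If it then leaves level $j$, this costs another $3\rho_j$. Otherwise it ends at a marked flat point of level $j$, and the same argument from that end gives another $3\rho_j$. Both cases are impossible. Hence $o$ contributes at least $6\rho_j$, and the marked points have diversity at least $6Hq^3$.

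\paragraph{Solutions inside the core-sets.}
Choose one unmarked point of every color. The tree points contribute at most $6\rho_1=3$ each, and so at most $3q^3$ in total. A flat point of level $j$ contributes at most $6\rho_j$, and at most $\rho_j$ if it is linked to a chosen point.

Call $f\in\F^2$ \emph{active} at level $j$ if the chosen point of some color $(J,f)$ has level $j$. Every $h$-element set $J$ contains a level at which $f$ is active, so $f$ is inactive at fewer than $h$ levels of $[H]$. Consequently, at most $2h$ levels have fewer than $q^2/2$ active values of $f$. The flat points of each such level contribute at most $6q^3$.

At any other level, fix for each active $f$ the symbol $\sigma_f$ of one corresponding chosen point. For a uniformly random $v\in\F^3$, the events $v_0+f_1v_1+f_2v_2=\sigma_f$ have probability $1/q$ and are pairwise independent. The expected number that occur is at least $q/2$. By Chebyshev's inequality, none occurs with probability at most $2/q$. The flat points of this level therefore contribute at most $q^3(1+10/q)$.

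For large $H$, the total diversity is at most
\[
q^3\bigl(H+10h+10H/q+3\bigr)\le(1+0.15\eps)Hq^3.
\]
Since $6/(1+0.15\eps)>6-\eps$, the theorem follows.
\end{proof}

\section{Conclusion}
For \FDM in general metrics, the best factor of a deterministic composable core-set of polynomial size is $5$ under \SumP and $6$ under \SumNN. Both can be approached with core-sets of asymptotically minimum size. Two questions remain. The constant $c_\eps$ in Theorem~\ref{thm:nn} is very large, and we do not know whether it can be made polynomial in $1/\eps$. Also, Theorem~\ref{thm:six} uses $m=k$ colors, so a better factor may be possible when there are few colors.

\appendix
\section{Factor $5+\eps$ for \SumNN with Quasi-polynomial Size}
The following result shows that the order of the exponent in Theorem~\ref{thm:six} is correct for fixed $\eps<1$, and that Theorem~\ref{thm:five} is tight for \SumNN.

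\begin{theorem}\label{thm:quasi}
For $0<\eps\le1/4$, there is a composable core-set for \SumNN with approximation factor $(5+4\eps)/(1-2\eps)$ and $k^{O(\eps^{-1}\log(k/\eps))}$ points per color.
\end{theorem}
\begin{proof}
Let $r$ be the radius of GMM$(X,k)$. If $r=0$, keep all of $X$. Otherwise put $h=\lceil\log_{1+\eps}(2k/\eps)\rceil$, let $\delta_j=2r(1+\eps)^{-j}$ for $0\le j\le h$, and let $\delta_{h+1}=0$.

For $Q\subseteq X$, let $\Cover(Q,0)$ be a maximal subset of $Q$ with pairwise distances greater than $2r$. It has at most $k$ points. To compute $\Cover(Q,j+1)$, perform $k$ rounds. Each round adds $T=\Cover(Q,j)$ to the output and deletes from $Q$ all points at distance at most $\delta_{j+1}$ from $T$. The core-set is $\Cover(X,h+1)$, and it has at most $k^{h+2}$ points.

An \emph{$s$-star} of $p$ is a set of $k$ points within distance $\delta_s$ of $p$ whose pairwise distances exceed $\delta_{s+1}$. We claim that, for every $p\in Q$, the set $\Cover(Q,j)$ contains either a point within distance $\delta_j$ of $p$ or an $s$-star of $p$ with $s<j$. For $j=0$ this follows from maximality. In the step to $j+1$, we are done if $p$ is deleted or if some round supplies a star. Otherwise each round supplies a point within distance $\delta_j$ of $p$, and these points form a $j$-star. Taking $j=h+1$, we see that every discarded point has an $s$-star in the core-set for some $s\le h$.

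Define a replacement $\phi(o)$ for each $o\in\opt$, using the scales of its own part. First let $\phi(o)=o$ for the points that were kept. Next, send each discarded point with an $h$-star to an unused point of that star. It moves by at most $\delta_h\le\eps r_o/k$. Each remaining point $o$ has an $s$-star with $s<h$, and we put $\sigma_o=\delta_{s+1}$. Process these points in nondecreasing order of $\sigma_o$. Using Observation~\ref{obs}, send $o$ to a point of its star at distance at least $\sigma_o/2$ from all points placed so far. It moves by at most $(1+\eps)\sigma_o$.

The set $\phi(\opt)$ is a solution, and all distinct $o,p\in\opt$ satisfy
\[
\dist(o,\phi(o))\le2(1+\eps)\dist(\phi(o),\phi(p))+\eps r_o/k.
\]
Lemma~\ref{lem:r} gives $r_o+r_p\le2V$. By the triangle inequality,
\[
d_o\le\dist(o,p)\le(5+4\eps)\dist(\phi(o),\phi(p))+2\eps V/k.
\]
For each $o$, choose $p$ so that $\phi(p)$ is nearest to $\phi(o)$, and sum over $o$. This gives $(1-2\eps)V\le(5+4\eps)\,\div(\phi(\opt))$.
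\end{proof}

\end{document}
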